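\documentclass{article}

\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\cR}{\check{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pr}{\operatorname{pr}}

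\begin{document}

\title{\bf Weakly Einstein nilpotent Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Riemannian metric is weakly Einstein if the tensor $R_{iabc}R_j{}^{abc}$ is
proportional to it. Euh, Kim, Nikolayevsky and Park conjectured that no nonabelian
nilpotent Lie group has a left-invariant metric of this kind. We disprove the
conjecture. Such groups exist in nilpotency step $s$ if and only if $s\geq 3$, and
compact three-step examples exist in dimension $95$ and in all sufficiently large
dimensions. Moreover, every simply-connected nilpotent metric Lie group embeds
isometrically, as a closed subgroup, in a weakly Einstein nilpotent one.
\end{abstract}

{\footnotesize
\noindent {\it Mathematics Subject Classification 2020:} 53C25, 53C30, 22E25.
}

\section{Introduction}

Let $(M,g)$ be a Riemannian manifold with curvature tensor $R$, and consider the
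symmetric tensor field
\[
\cR(x,y)=\sum_{i,j,k}R(x,e_i,e_j,e_k)\,R(y,e_i,e_j,e_k),
\]
where $\{e_i\}$ is an orthonormal frame. The manifold is called {\it weakly
Einstein} if $\cR$ is proportional to $g$. The notion is due to Euh, Park and
Sekigawa \cite{EPS}. Every four-dimensional Einstein manifold has this property,
but in higher dimensions the two conditions are independent. The four-dimensional
homogeneous weakly Einstein manifolds were classified by Arias-Marco and Kowalski
\cite{AK}.

Milnor \cite[Theorem 2.4]{Mil} proved that a left-invariant metric on a nonabelian
nilpotent Lie group has Ricci curvatures of both signs, so that it is never
Einstein. Euh, Kim, Nikolayevsky and Park \cite[Section 1]{EKNP} conjectured that
{\it it is never weakly Einstein either}. They proved this for almost abelian
groups, for two-step nilpotent groups and in dimensions at most five
\cite[Theorems 1.1--1.3]{EKNP}. As far as we know, these are the only cases that
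had been decided. We show that the conjecture is false, and that their two-step
theorem has no analogue in any higher step.

Section \ref{prel} collects the curvature formulas that we need. In Section
\ref{sums} we compute (Proposition \ref{psum}) the tensor $\cR$ of a metric Lie
algebra obtained by gluing several pieces along a common central subspace.

The three-step case is treated in Section \ref{three}. Gluing central extensions
of the complex Heisenberg algebra (Example \ref{exthree}), we reduce the weakly
Einstein condition to two quadratic equations in two unknowns. This gives (Theorem
\ref{tthree}) counterexamples to the conjecture, the smallest of dimension $95$,
and (Corollary \ref{ccompact}) nonflat compact weakly Einstein nilmanifolds in
every dimension $n\geq 652$.

Section \ref{higher} deals with arbitrary step. We first construct (Proposition
\ref{pregular}) a nondegenerate three-step solution on which the strictly upper
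triangular matrices of a given size act by derivations. We then solve the equations
(Theorem \ref{thigher}) on the semidirect product of this matrix algebra with many
copies of that solution.

Finally, in Section \ref{final} we determine the possible steps (Theorem
\ref{tsteps}) and the possible metric subgroups (Theorem \ref{tembed}) of weakly
Einstein nilpotent Lie groups: all steps $s\geq3$ occur, and so do all
simply-connected nilpotent metric Lie groups.

\section{Preliminaries}
\label{prel}

Lie groups are assumed to be connected, Lie algebras are real and inner products
are positive definite. We identify a left-invariant metric with the corresponding
metric Lie algebra $(\fg,\la\cdot,\cdot\ra)$. Its Levi-Civita connection is given
by
\begin{equation}\label{koszul}
2\la\nabla_xy,u\ra=\la[x,y],u\ra-\la[y,u],x\ra+\la[u,x],y\ra ,
\end{equation}
and we put $R(x,y)=[\nabla_x,\nabla_y]-\nabla_{[x,y]}$ and
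$R(x,y,u,v)=\la R(x,y)u,v\ra$. Whenever a vector is used as a summation index, it
runs over a real orthonormal basis adapted to the decomposition at hand. The
squared norm of a tensor is the sum of the squares of all its components.

If $\cR=\Lambda\la\cdot,\cdot\ra$, then multiplying the inner product by $t>0$
replaces $\Lambda$ by $\Lambda/t^2$. If moreover $\fg$ is nilpotent and nonabelian,
it is not flat, by Milnor's theorem, and so $\Lambda>0$. An orthogonal direct sum
of weakly Einstein Lie algebras with the same $\Lambda$ is weakly Einstein.

The form $\cR$ is invariant under orthogonal automorphisms. In particular, the
fixed subspace of a group of such automorphisms is $\cR$-orthogonal to its
orthogonal complement, and on an irreducible invariant subspace $\cR$ is {\it
scalar}, that is, a multiple of the inner product.

Suppose that $\fg$ is decomposed into mutually orthogonal subspaces. For four of
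them, $A,B,C,D$, not necessarily distinct, let $N(ABCD)$ be the sum of the squares
of the components of $R$ whose arguments belong, in some order, to $A,B,C,D$. Since
the symmetries of $R$ permute its four arguments transitively,
\begin{equation}\label{trace}
\tr\bigl(\cR|_A\bigr)=\frac14\sum_{\mathsf t} m_A(\mathsf t)\,N(\mathsf t),
\end{equation}
where $\mathsf t$ runs over the unordered quadruples and $m_A(\mathsf t)$ is the
number of times that $A$ occurs in $\mathsf t$.

The next two lemmas are special cases of O'Neill's formulas (see
\cite[Chapter 9]{Bes}). Let $\fb$ be a metric Lie algebra with Levi-Civita
connection $D$, let $\fz$ be a Euclidean space and let
$\omega\colon\bigwedge^2\fb\to\fz$ be {\it closed}, which means that the cyclic sum
of $\omega([x,y],u)$ vanishes. The corresponding central extension is the
orthogonal sum $\fb\oplus\fz$, with $\fz$ central and with bracket
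$[x,y]_{\fb}+\omega(x,y)$ for $x,y\in\fb$. For $z\in\fz$ we define the
skew-symmetric operator $J_z$ on $\fb$ by $\la J_zx,y\ra=\la\omega(x,y),z\ra$.

\begin{lemma}\label{lcentral}
In the central extension one has, for $x,y,u,v\in\fb$ and $z,z'\in\fz$,
\begin{align}
R(x,y,u,v)&=R^{\fb}(x,y,u,v)+\tfrac12\la\omega(x,y),\omega(u,v)\ra\notag\\
&\quad+\tfrac14\la\omega(x,u),\omega(y,v)\ra
      -\tfrac14\la\omega(y,u),\omega(x,v)\ra,\label{R0}\\
R(x,y,u,z)&=-\tfrac12\la(D_u\omega)(x,y),z\ra,\label{R1}\\
R(x,z,z',y)&=-\tfrac14\la J_zJ_{z'}x,y\ra,\qquad
R(z,z',x,y)=\tfrac14\la[J_z,J_{z'}]x,y\ra,\label{R2}
\end{align}
and the components with at least three arguments in $\fz$ vanish. Hence
\begin{equation}\label{Rz}
\cR(z,z)=\frac14\|\la D\omega,z\ra\|^2
+\frac1{16}\sum_{z'}\bigl(2\|J_zJ_{z'}\|^2+\|[J_z,J_{z'}]\|^2\bigr).
\end{equation}
\end{lemma}

\begin{proof}
From \eqref{koszul} we get $\nabla_xy=D_xy+\frac12\omega(x,y)$,
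$\nabla_xz=\nabla_zx=-\frac12J_zx$ and $\nabla_zz'=0$, and it suffices to substitute
in the definition of $R$. For \eqref{R1}, the $\fz$-component of $2R(x,y)u$ is
$(D_x\omega)(y,u)+(D_y\omega)(u,x)$, which equals $-(D_u\omega)(x,y)$ because
$\omega$ is closed.
\end{proof}

Now let $\fn$ and $\fk$ be metric Lie algebras, let $D$ be the Levi-Civita
connection of $\fk$ and let $\rho\colon\fn\to\mathrm{Der}(\fk)$ be a homomorphism.
For $A\in\fn$, denote by $S_A$ and $K_A$ the symmetric and skew-symmetric parts of
$\rho_A$, and put
\begin{equation}\label{codazzi}
C_A(x,y,u)=\la D_x(S_Ay)-D_y(S_Ax)-S_A[x,y],\,u\ra,\qquad x,y,u\in\fk .
\end{equation}

\begin{lemma}\label{lsemi}
In the orthogonal semidirect product $\fn\ltimes\fk$, the subalgebra $\fn$ is
totally geodesic and, for $x,y,u,v\in\fk$ and $A,B\in\fn$,
\begin{align*}
R(x,y,u,v)&=R^{\fk}(x,y,u,v)
 +\sum_A\bigl(\la S_Ax,u\ra\la S_Ay,v\ra-\la S_Ay,u\ra\la S_Ax,v\ra\bigr),\\
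R(x,y,A,u)&=-C_A(x,y,u),\\
R(x,A)B&=(K_AS_B-S_B\rho_A-S_{\nabla_AB})x,\\
R(A,B)x&=([K_A,K_B]-K_{[A,B]})x .
\end{align*}
\end{lemma}

\begin{proof}
By \eqref{koszul}, $\nabla_AB$ is the connection of $\fn$, $\nabla_Ax=K_Ax$,
$\nabla_xA=-S_Ax$ and $\nabla_xy=D_xy+\sum_A\la S_Ax,y\ra A$. The formulas follow
by substitution.
\end{proof}

\section{Central sums of metric Lie algebras}
\label{sums}

\begin{definition}
A {\it block} over a Euclidean space $\fz$ is a pair $(\fb,\omega)$, formed by a
metric Lie algebra and a closed $\fz$-valued $2$-form, such that $\fb$ has an
orthogonal automorphism of order three which preserves $\omega$ and fixes no
nonzero vector. The {\it central sum} of blocks
$(\fb_1,\omega_1),\dotsc,(\fb_k,\omega_k)$ over $\fz$ is the central extension of
the orthogonal direct sum $\fb_1\oplus\dotsb\oplus\fb_k$ defined by
$\omega_1\oplus\dotsb\oplus\omega_k$.
\end{definition}

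We denote by $\cR_j$ the tensor $\cR$ of the extension $\fb_j\oplus\fz$ defined by
$\omega_j$ alone, and by $P_j$ the selfadjoint operator on $\fz$ given by
\[
\la P_jz,z\ra=\sum_{u,v\in\fb_j}\la\omega_j(u,v),z\ra^2 .
\]

\begin{proposition}\label{psum}
In a central sum, the subspaces $\fb_1,\dotsc,\fb_k,\fz$ are mutually
$\cR$-orthogonal and, for $z\in\fz$ and $x\in\fb_j$,
\begin{align}
\cR(z,z)&=\sum_{l}\cR_l(z,z),\label{sumz}\\
\cR(x,x)&=\cR_j(x,x)
+\frac38\sum_{l\neq j}\,\sum_{y\in\fb_j}\la P_l\,\omega_j(x,y),\omega_j(x,y)\ra .
\label{sumb}
\end{align}
\end{proposition}

\begin{proof}
The automorphism of order three of $\fb_j$, extended by the identity, is an
orthogonal automorphism of the central sum with fixed subspace $\fb_j^{\perp}$.
This proves the first assertion. Since $D\omega$ and the operators $J_z$ are the
direct sums of those of the blocks, \eqref{sumz} follows from \eqref{Rz}.

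Consider the components of $R$ with first argument $x\in\fb_j$. Those whose
arguments all lie in $\fb_j\oplus\fz$ contribute $\cR_j(x,x)$. By Lemma
\ref{lcentral}, the only other ones that can be nonzero are
\[
R(x,y,u,v)=2R(x,u,y,v)=-2R(x,u,v,y)=\tfrac12\la\omega_j(x,y),\omega_l(u,v)\ra,
\]
with $y\in\fb_j$, $u,v\in\fb_l$ and $l\neq j$. As
$\frac14+\frac1{16}+\frac1{16}=\frac38$, we obtain \eqref{sumb}.
\end{proof}

\section{Three-step weakly Einstein Lie groups}
\label{three}

On $\C^n$ we write $(w|v)=\sum w_i\bar v_i$ and use the real inner product
$\la w,v\ra=\mathrm{Re}\,(w|v)$. For $\mu>0$, let $\fh_\mu=V\oplus Y$, with
$V=\C^2$ and $Y=\C$, be the complex Heisenberg algebra, in which $Y$ is central and
\[
[v,v']=\mu\det(v,v')\in Y,\qquad v,v'\in V .
\]
Let $W=\C^2$ and $E=\R$. For $\lambda,\nu>0$ we define a $2$-form on $\fh_\mu$ with
values in $W\oplus E$ by
\begin{equation}\label{omega}
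\omega(y,v)=\lambda\,yv\in W,\qquad
\omega(v,v')=\nu\la\I v,v'\ra\in E,\qquad \omega(y,y')=0,
\end{equation}
for $v,v'\in V$ and $y,y'\in Y$. It is closed, because of the identity
\begin{equation}\label{cramer}
\det(v,v')v''+\det(v',v'')v+\det(v'',v)v'=0 .
\end{equation}
A matrix $A\in U(2)$ acts on the central extension $V\oplus Y\oplus W\oplus E$ as
the orthogonal automorphism $(A,\det A,(\det A)A,1)$. Taking
$A=e^{2\pi\I/3}\mathrm{Id}$, we see that $(\fh_\mu,\omega)$ is a block. The four
summands are irreducible and pairwise inequivalent real representations of $U(2)$.
Hence they are mutually $\cR$-orthogonal and $\cR$ is scalar on each of them. We
put
\[
a=\mu^2,\qquad b=\lambda^2,\qquad c=\nu^2 .
\]

\begin{lemma}\label{lblock}
In the extension $V\oplus Y\oplus W\oplus E$, the eigenvalues of $\cR$ on $V$ and
on $Y$, and its trace on $W\oplus E$, are respectively
\begin{gather*}
4a^2-ab+5b^2+\tfrac12bc+2c^2,\qquad 2a^2-4ab+8b^2+\tfrac32ac+bc,\\
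4ab+3ac+12b^2+4bc+\tfrac12c^2 .
\end{gather*}
\end{lemma}

\begin{proof}
By \eqref{trace}, it is enough to show that the numbers $N(\mathsf t)$ are those in
the following table, all the others being zero.
\[
\begin{array}{c|l@{\qquad}c|l}
\mathsf t&16N(\mathsf t)&\mathsf t&16N(\mathsf t)\\ \hline
VVVV&192a^2-96ac+120c^2&YYWW&128b^2\\
VVYY&32(a-3b)^2+96(a-b)^2&VVWW&256b^2\\
VVVW&128ab&VYWE&128bc\\
VYYW&128ab&VVEE&16c^2\\
VVYE&192ac&&
\end{array}
\]
Let $\tau(v_1,v_2)=(-\bar v_2,\bar v_1)$. Then
$\la\det(v,v'),y\ra=\la y\tau v,v'\ra$, and $\tau,\I\tau,\I$ are anticommuting
orthogonal complex structures on $V$. Lemma \ref{lcentral} applies to $\fh_\mu$
itself, as an extension of the abelian algebra $V$ with operators $\mu y\tau$,
$y\in Y$. In particular,
\begin{equation}\label{Dheis}
D_vv'=\tfrac\mu2\det(v,v'),\qquad D_vy=D_yv=-\tfrac\mu2\,y\tau v,\qquad D_yy'=0 .
\end{equation}
We distinguish the components by their number of arguments in $W\oplus E$.

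{\it First case: no such argument}. The types $VVVY$ and $VYYY$ vanish by
invariance under $-\mathrm{Id}\in U(2)$, and $YYYY$ vanishes by \eqref{R0}. For a
skew-symmetric operator $J$ on $V$, put
\[
4R_J(x,y,u,v)=2\la Jx,y\ra\la Ju,v\ra+\la Jx,u\ra\la Jy,v\ra
-\la Jy,u\ra\la Jx,v\ra .
\]
Expanding, one gets $16\la R_J,R_{J'}\ra=6(\tr JJ')^2+6\tr(JJ'JJ')$. For
$J,J'\in\{\tau,\I\tau,\I\}$ this is $120$ if $J=J'$ and $-24$ otherwise. The
restriction of $R$ to $V$ is $aR_\tau+aR_{\I\tau}+cR_{\I}$, which gives the entry
$VVVV$. Next, for $y,y'\in Y$ and $\zeta=y\overline{y'}$, we have
$4R^{\fh_\mu}(v,y,y',v')=a\la\zeta v,v'\ra$. Then \eqref{R0} and the first Bianchi
identity give
\begin{align*}
4R(v,y,y',v')&=(a-3b)\,\mathrm{Re}\,\zeta\,\la v,v'\ra
              +(a-b)\,\mathrm{Im}\,\zeta\,\la\I v,v'\ra,\\
4R(y,y',v,v')&=-2(a-b)\,\mathrm{Im}\,\zeta\,\la\I v,v'\ra .
\end{align*}
The sums of the squares of the right-hand sides are $8(a-3b)^2+8(a-b)^2$ and
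$32(a-b)^2$. They account for four and two orderings of the arguments,
respectively, and this gives the entry $VVYY$.

{\it Second case: one argument}. By \eqref{R1}, $N(\mathsf t)$ is the squared norm
of the corresponding part of $D\omega$. From \eqref{omega}--\eqref{Dheis}, the
nonzero values of $D\omega$ are, up to skew-symmetry,
\begin{align*}
(D_v\omega)(v',v'')&=\tfrac12\mu\lambda\det(v',v'')\,v,&
(D_y\omega)(y',v)&=\tfrac12\mu\lambda\,yy'\tau v,\\
(D_y\omega)(v,v')&=\mu\nu\la\I y\tau v,v'\ra,&
(D_v\omega)(y,v')&=\tfrac12\mu\nu\la\I y\tau v,v'\ra .
\end{align*}
The values in the first row lie in $W$ and contribute $8ab$ each. Those in the
second row lie in $E$ and contribute $8ac$ and $4ac$.

{\it Third case: two arguments}. By \eqref{R2}, $16N(\mathsf t)$ is the
corresponding part of $\sum_{z,z'}(4\|J_zJ_{z'}\|^2+2\|[J_z,J_{z'}]\|^2)$. For
$w\in W$ and the unit vector $e=1\in E$ we have
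\[
J_wy=\lambda\bar yw,\qquad J_wv=-\lambda(w|v),\qquad J_ev=\nu\I v,\qquad J_ey=0 .
\]
Thus $J_wJ_{w'}y=-b\,(w|w')y$ and $J_wJ_{w'}v=-b\,(v|w')w$, while $J_eJ_w$ maps
$Y$ to $V$, vanishes on $V$ and has squared norm $2bc\|w\|^2$. For the types
$YYWW$, $VVWW$, $VYWE$ and $VVEE$, the pair
$\bigl(\sum\|J_zJ_{z'}\|^2,\sum\|[J_z,J_{z'}]\|^2\bigr)$ is therefore
\[
(16b^2,32b^2),\qquad(32b^2,64b^2),\qquad(16bc,32bc),\qquad(4c^2,0),
\]
respectively. This completes the table.
\end{proof}

\begin{example}\label{exthree}
The metric Lie algebra $\fg_{p,m}(\mu,\lambda,\nu)$.

Let $p\geq5$ and $m\geq1$ be integers. Identify $W$ with the span of the first four
coordinate vectors of $\fz=\R^p$, and $E$ with that of the fifth. Let $\gamma$ be
the cyclic permutation of the coordinates. We define $\fg_{p,m}(\mu,\lambda,\nu)$
as the central sum of the blocks $(\fh_\mu,\gamma^j\circ\omega)$,
$j=0,\dotsc,p-1$, each taken $m$ times. It is three-step nilpotent, of dimension
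$p(6m+1)$.

Its isomorphism class as a Lie algebra does not depend on $\mu,\lambda,\nu$.
Indeed, put $\alpha=\nu/(\lambda\mu)$ and multiply the standard real basis vectors
of each $V$, of each $Y$ and of $\fz$ by $\alpha$, $\mu\alpha^2$ and $\nu\alpha^2$,
respectively. The structure constants become those of $\fg_{p,m}(1,1,1)$, which are
all $0$ or $\pm1$.
\end{example}

\begin{theorem}\label{tthree}
For every $p\geq5$ and $m\geq3$ there exist $\mu,\nu>0$, with $1\leq\mu^2\leq2$ and
$\frac32\leq\nu^2\leq2$, such that $\fg_{p,m}(\mu,1,\nu)$ is weakly Einstein.
\end{theorem}

\begin{proof}
We have $b=1$. The operator $P$ of the block $(\fh_\mu,\omega)$ is diagonal, with
entries $4,4,4,4,4c,0,\dotsc,0$. Hence $\sum_lP_l=m(16+4c)\,\mathrm{Id}$. For a unit
vector $\xi\in V$, the $W$-part and the $E$-part of
$\sum_\eta\|\omega(\xi,\eta)\|^2$ are $2$ and $c$; for a unit vector $\xi\in Y$
they are $4$ and $0$. By Proposition \ref{psum} and Lemma \ref{lblock}, the
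subspace $\fz$ and all the copies of $V$ and $Y$ are mutually $\cR$-orthogonal, and
$\cR$ is scalar on them, with eigenvalues
\begin{align*}
\Lambda_V&=4a^2-a+2+\tfrac12c+\tfrac12c^2+\tfrac32m(4+c)(2+c),\\
\Lambda_Y&=2a^2-4a+2+\tfrac32ac+c+6m(4+c),\\
\Lambda_{\fz}&=m\bigl(4a+3ac+12+4c+\tfrac12c^2\bigr).
\end{align*}
So we need a common zero of
\begin{align*}
F(a,c)=\Lambda_V-\Lambda_Y
 &=2a^2+3a-\tfrac32ac+\tfrac12(c^2-c)+\tfrac32m(c+4)(c-2),\\
G(a,c)=\Lambda_Y-\Lambda_{\fz}
 &=2(a-1)^2+\tfrac32ac+c+m\bigl(12+2c-\tfrac12c^2-4a-3ac\bigr).
\end{align*}
For $m\geq3$, on the sides of the rectangle $1\leq a\leq2$, $\frac32\leq c\leq2$
one has
\begin{align*}
F(a,\tfrac32)&=2a^2+\tfrac34a+\tfrac38-\tfrac{33}8m\leq-\tfrac52,\\
F(a,2)&=2a^2+1>0,\\
G(1,c)&=\tfrac52c+m\bigl(8-c-\tfrac12c^2\bigr)>0,\\
G(2,c)&=2+4c-m\bigl(\tfrac12c^2+4c-4\bigr)\leq14-8c-\tfrac32c^2\leq-\tfrac{11}8 .
\end{align*}
Thus $F$ has opposite signs on one pair of opposite sides and $G$ on the other
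pair. By the Poincar\'e--Miranda theorem \cite{Mir}, two continuous functions with
this property have a common zero in the rectangle.
\end{proof}

\begin{corollary}\label{ccompact}
There exist compact weakly Einstein three-step nilmanifolds in dimension $95$ and
in every dimension $n\geq652$.
\end{corollary}

\begin{proof}
The algebras $\fg_{p,3}$ and $\fg_{p,4}$ have dimensions $19p$ and $25p$. Every
integer not less than $18\cdot24=432$ is a combination of $19$ and $25$ with
nonnegative integer coefficients, so every $n\geq652$ can be written as $19p+25p'$
with $p,p'\geq5$. After rescaling one factor, $\fg_{p,3}\oplus\fg_{p',4}$ is weakly
Einstein. These algebras, as well as $\fg_{5,3}$, have bases with rational
structure constants. By Malcev's theorem \cite{Mal}, their simply-connected groups
contain cocompact lattices, and the left-invariant metrics descend to the
quotients.
\end{proof}

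\section{Weakly Einstein Lie groups of higher step}
\label{higher}

Fix an integer $d\geq2$ and put $r=d+1$. Let $\fn_d$ be the Lie algebra of strictly
upper triangular real $d\times d$ matrices, with its usual basis $E_{ij}$, $i<j$.
We consider the Euclidean space
\[
\fz=\fz_0\oplus\fz_1\oplus\dotsb\oplus\fz_d,\qquad
\fz_0=\C^{2r}\oplus\R z_*,\qquad \fz_i=\C^{2r}\quad(i\geq1),
\]
where $\|z_*\|=1$. We denote by $z_{i,1},\dotsc,z_{i,2r}$ the standard complex
basis of $\C^{2r}\subset\fz_i$, by $p_i$ the real dimension of $\fz_i$ and by
$\pr_i$ the projection onto $\fz_i$. Let $\Gamma$ be the finite group of all maps
which act on $\fz_0$ by a signed permutation of its standard real basis, and on
$\fz_1,\dotsc,\fz_d$ by another signed permutation, the same for all of them. It
acts irreducibly on each $\fz_i$ and contains $-\mathrm{Id}$.

\begin{example}\label{exblocks}
The blocks $(\fb_e,\omega_e)$, $e=0,\dotsc,d$.

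For $\mu_e>0$, let $\fb_e$ be the orthogonal direct sum of $r$ copies of
$\fh_{\mu_e}$ and the abelian algebra $\C^e$. It has a unitary basis
\[
v_1,\dotsc,v_{2r},\quad y_1,\dotsc,y_r,\quad x_1,\dotsc,x_e,
\qquad\text{with}\quad[v_{2h-1},v_{2h}]=\mu_ey_h .
\]
The complex lines spanned by these vectors will be called the {\it lines} of
$\fb_e$. We define $\omega_e\colon\bigwedge^2\fb_e\to\fz$ by
\begin{align*}
\omega_e(\alpha y_h,\beta v_s)&=\sqrt r\,\alpha\beta\,z_{0,s},&&s=2h-1,\,2h,\\
\omega_e(\alpha x_i,\beta v_s)&=\alpha\beta\,z_{i,s},&&1\leq i\leq e,\ 1\leq s\leq2r,\\
\omega_e(\alpha v_s,\beta v_s)&=\sqrt{2(r-e)}\,\la\I\alpha,\beta\ra\,z_*,
&&1\leq s\leq2r,
\end{align*}
for $\alpha,\beta\in\C$, and by zero on all other unordered pairs of lines.
Closedness only has to be checked on three vectors of one of the spaces
$\C v_{2h-1}\oplus\C v_{2h}$, where it is \eqref{cramer}. Multiplication by
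$e^{2\pi\I/3}$ on the $v_s$ and by $e^{4\pi\I/3}$ on the $y_h$ and $x_i$ is an
automorphism preserving $\omega_e$. So $(\fb_e,\omega_e)$ is a block.

We shall use two kinds of sign changes. The automorphism $\kappa_s$ of $\fb_e$
changes the signs of $\C v_s$ and $\C y_h$, where $s\in\{2h-1,2h\}$; it satisfies
$\omega_e(\kappa_s\xi,\kappa_s\eta)=\gamma_s\omega_e(\xi,\eta)$ for some
$\gamma_s\in\Gamma$ independent of $e$. The map $\delta_i$, $1\leq i\leq d$, changes
the signs of $\fz_i$ and, if $i\leq e$, of $\C x_i$; it is an automorphism of the
extension. For any two distinct lines, one of these maps acts on them with
opposite signs. It follows that
\begin{equation}\label{regular}
\sum_\eta\|\omega_e(\xi,\eta)\|^2=4r\|\xi\|^2,\qquad\xi\in\fb_e .
\end{equation}
In fact, the left-hand side is invariant under the sign changes, and its value on a
unit vector of $\C y_h$, $\C x_i$ and $\C v_s$ is $2r+2r$, $2\cdot2r$ and
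$2r+2e+2(r-e)$, respectively.
\end{example}

\begin{example}\label{exk}
The metric Lie algebra $\fk(t,\mu)$.

Let $\mu=(\mu_0,\dotsc,\mu_d)$, and let $t=(t_\ell)$ consist of one real number for
each line $\ell$ of each $\fb_e$. Let $T$ be multiplication by $\exp t_\ell$ on
$\ell$. Given constants $\sigma_0,\dotsc,\sigma_d>0$, let $\sigma$ be
multiplication by $\sigma_i$ on $\fz_i$, and put
\[
\omega_e^t(\xi,\eta)=\sigma\,\omega_e(T\xi,T\eta).
\]
As $T$ is complex linear and preserves the lines, $(\fb_e,\omega^t_e)$ is again a
block, by \eqref{cramer}. Given positive integers $n_0,\dotsc,n_d$ and $k$, we
define $\fk(t,\mu)$ as the central sum of the blocks
\[
(\fb_e,\gamma\circ\omega_e^t),\qquad e=0,\dotsc,d,\quad\gamma\in\Gamma,
\]
each taken $kn_e$ times. We refer to $(e,\gamma)$ as the label of the block.

The algebra $\fn_d$ acts on $\fk(t,\mu)$ by derivations. To see this, let $E_{ij}$
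act complex linearly by $z_{j,s}\mapsto z_{i,s}$ on $\fz_j$ and by $x_j\mapsto x_i$
on $\C x_j$, and by zero on all the other summands and lines. These are
representations of $\fn_d$ on $\fz$ and on $\fb_e$, the latter by derivations, and
$E_{ij}\omega_e(\xi,\eta)=\omega_e(E_{ij}\xi,\eta)+\omega_e(\xi,E_{ij}\eta)$.
Since $\sigma$ and $E_{ij}$ commute with $\Gamma$, the operators
\[
\rho(E_{ij})=T^{-1}E_{ij}T\ \text{ on each block},\qquad
\rho(E_{ij})=\sigma E_{ij}\sigma^{-1}\ \text{ on }\fz,
\]
define a homomorphism $\rho\colon\fn_d\to\mathrm{Der}(\fk(t,\mu))$.
\end{example}

\begin{lemma}\label{lsym}
In $\fk(t,\mu)$, the spaces $\fz_i$ and the lines of all the blocks are mutually
$\cR$-orthogonal, and $\cR$ is scalar on each of them. Its eigenvalue is the same
on all the copies of a given line of a given $\fb_e$.
\end{lemma}

\begin{proof}
We have the following orthogonal automorphisms of $\fk(t,\mu)$. \smallskip

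\noindent(a) The automorphism of order three of a single block, extended by the
identity.

\noindent(b) The permutations of blocks with the same label and, for
$\gamma_0\in\Gamma$, the map which is $\gamma_0$ on $\fz$ and sends the blocks
labelled $(e,\gamma)$ identically onto those labelled $(e,\gamma_0\gamma)$.

\noindent(c) The map which is the identity on $\fz$ and sends the blocks labelled
$(e,\gamma)$ onto those labelled $(e,\gamma\gamma_s^{-1})$ by means of $\kappa_s$.

\noindent(d) The map $\delta_i$, acting on $\fz$ and on all the blocks. \smallskip

By (a), the blocks and $\fz$ are mutually $\cR$-orthogonal and $\cR$ is scalar on
every line. By (b) and (d), the $\fz_i$ are mutually $\cR$-orthogonal and $\cR$ is
scalar on them. Composing (c) with a suitable map (b), we get an automorphism which
acts as $\kappa_s$ on any prescribed block. Together with (d), this shows that
distinct lines of that block are $\cR$-orthogonal. The last assertion follows
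from (b).
\end{proof}

Let $\Psi(t,\mu)$ be the list of these eigenvalues, one for each line of each
$\fb_e$ and one for each $\fz_i$. Then $\Psi$ is a smooth map between spaces of the
same dimension.

\begin{proposition}\label{pregular}
The constants $\sigma_i$, $n_e$ and $k$ can be chosen so that, at some point
$(t^0,\mu^0)$, the algebra $\fk(t^0,\mu^0)$ is weakly Einstein and the differential
of $\Psi$ is invertible.
\end{proposition}

\begin{proof}
Put
\[
A_{ei}(t)=\frac1{p_i}\sum_{\xi,\eta\in\fb_e}\|\pr_i\omega_e(T\xi,T\eta)\|^2,
\qquad X_i(t)=\sum_en_eA_{ei}(t).
\]
Note that $A_{ei}>0$ for $i\leq e$ and $A_{ei}=0$ for $i>e$. We take
$\sigma_i=X_i(0)^{-1/4}$; the $n_e$ will be chosen below. The operator $P_l$ of
each block preserves every $\fz_i$. Averaging over $\Gamma$, we find that
$\sum_lP_l$ is multiplication by $k|\Gamma|\sigma_i^2X_i(t)$ on $\fz_i$. Adding and
subtracting the term $l=j$ in \eqref{sumb}, we obtain from Proposition \ref{psum}
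\begin{equation}\label{limit}
\frac1{k|\Gamma|}\Psi(t,\mu)
=\bigl(L_\ell(t),M_i(t,\mu)\bigr)_{\ell,i}+\frac1k\,\Psi_1(t,\mu),
\end{equation}
where $L_\ell$, $M_i$ and $\Psi_1$ are smooth and independent of $k$. Here $M_i$
is given by \eqref{sumz} and, for a unit vector $\xi$ of a line $\ell$ of $\fb_e$,
\[
L_\ell(t)=\frac38\sum_i\sigma_i^4X_i(t)\sum_\eta\|\pr_i\omega_e(T\xi,T\eta)\|^2 .
\]

{\it The functions $L_\ell$}. By \eqref{regular}, $L_\ell(0)=3r/2$ for every
$\ell$. The inner sum above equals $(p_i/8n_e)\,\partial X_i/\partial t_\ell$.
Hence
\[
L_\ell=\frac3{128\,n_e}\,\frac{\partial\Phi}{\partial t_\ell},\qquad
\Phi=\sum_ip_i\sigma_i^4X_i^2 .
\]
Each $X_i$ is a combination, with positive coefficients, of the functions
$\exp(2t_\ell+2t_{\ell'})$, where $\ell,\ell'$ are lines of some $\fb_e$ with
$\pr_i\omega_e(\ell,\ell')\neq0$. So the Hessian of $\Phi$ is positive
semidefinite, and a vector $\dot t$ in its kernel satisfies
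$\dot t_\ell+\dot t_{\ell'}=0$ whenever $\omega_e(\ell,\ell')\neq0$. Since $r>e$,
we may take $\ell=\ell'=\C v_s$, and then $\dot t$ vanishes on these lines. Every
other line is paired by $\omega_e$ with some $\C v_s$, and so $\dot t=0$. Thus the
matrix $(\partial L_\ell/\partial t_{\ell'})$ is invertible.

{\it The functions $M_i$}. Taking the trace of \eqref{sumz} on $\fz_i$ and using
\eqref{Rz}, we get
\begin{equation}\label{M}
M_i(0,\mu)=\sum_{e\geq i}n_e\sigma_i^2
\Bigl(\mu_e^2B_{ei}+\sum_{j\leq e}\sigma_j^2Q_{eij}\Bigr),
\end{equation}
where, with $J_z$ the operators of $\omega_e$ and $D$ the connection of $\fb_e$ for
$\mu_e=1$,
\[
B_{ei}=\frac{\|\pr_iD\omega_e\|^2}{4p_i},\qquad
Q_{eij}=\frac1{16p_i}\sum_{z\in\fz_i,\,z'\in\fz_j}
\bigl(2\|J_zJ_{z'}\|^2+\|[J_z,J_{z'}]\|^2\bigr).
\]
These numbers depend only on $d$. We have $B_{ii}>0$ for all $i$, since
\eqref{Dheis} gives
\[
(D_{v_1}\omega_0)(v_1,v_2)=\tfrac12\sqrt r\,z_{0,1},\qquad
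(D_{v_2}\omega_i)(x_i,y_1)=-\tfrac12z_{i,1}\quad(i\geq1).
\]
Furthermore, $\|J_zJ_{z'}\|=\|J_{z'}J_z\|$ and
$\|[J_z,J_{z'}]\|\leq2\|J_{z'}J_z\|$, with strict inequality when $z=z'$ and
$J_z\neq0$. By \eqref{regular}, $\sum_{z'}\|J_{z'}\xi\|^2=4r\|\xi\|^2$, the sum
being taken over all of $\fz$. Therefore
\begin{equation}\label{Q}
Q_{iii}<\frac3{8p_i}\sum_{z,z'\in\fz_i}\|J_{z'}J_z\|^2
\leq\frac{3r}{2p_i}\sum_{z\in\fz_i}\|J_z\|^2=\frac{3r}2A_{ii}(0).
\end{equation}

Now let $n_e=q^{2(d-e)}$, where $q$ is a positive integer. As $q\to\infty$,
\[
\sigma_i^2=q^{\,i-d}\bigl(A_{ii}(0)^{-1/2}+o(1)\bigr).
\]
Hence, for $i,j\leq e$, the product $n_e\sigma_i^2\sigma_j^2$ tends to
$1/A_{ee}(0)$ if $i=j=e$, and to $0$ otherwise. Write $\mu_e^2=\sigma_e^2a_e$. By
\eqref{M}, the equations $M_i(0,\mu)=3r/2$ form a linear system in
$a_0,\dotsc,a_d$, whose coefficients converge to those of
\[
\frac{B_{ii}\,a_i+Q_{iii}}{A_{ii}(0)}=\frac{3r}2,\qquad i=0,\dotsc,d .
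\]
The limit system is nonsingular and, by \eqref{Q}, its solution is positive. We fix
$q$ so large that the original system has these two properties as well. This gives
$\mu^*$, with positive entries, such that $M_i(0,\mu^*)=3r/2$ for all $i$ and
$(\partial M_i/\partial\mu_e)$ is invertible at $(0,\mu^*)$.

Since the $L_\ell$ do not depend on $\mu$, the map $(L_\ell,M_i)$ has invertible
differential at $(0,\mu^*)$, where all its entries equal $3r/2$. We apply the
implicit function theorem to \eqref{limit}, with $1/k$ as parameter. For every
sufficiently large $k$ it gives a point $(t^0,\mu^0)$ at which all the entries of
$\Psi$ equal $3rk|\Gamma|/2$ and the differential of $\Psi$ is invertible.
\end{proof}

\begin{theorem}\label{thigher}
For every $d\geq2$ there exists a weakly Einstein nilpotent metric Lie algebra of
step $d+1$ which contains $\fn_d$ as a subalgebra.
\end{theorem}

\begin{proof}
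Fix the constants as in Proposition \ref{pregular}, and let $\Lambda>0$ be the
common value of the entries of $\Psi(t^0,\mu^0)$. Write $\fk=\fk(t,\mu)$ and
consider the orthogonal semidirect product
\[
\fg=\fn_d\ltimes(\underbrace{\fk\oplus\dotsb\oplus\fk}_{m}),
\]
where $\fn_d$ acts by $\rho$ on each copy. We put $\varepsilon=m^{-1/2}$ and give
$\fn_d$ the inner product for which the vectors
$f_{ij}=\varepsilon\theta_{ij}E_{ij}$ are orthonormal, the $\theta_{ij}>0$ being
new unknowns.

{\it The step}. Assign degree $1$ to the lines $\C v_s$, $2$ to the $\C y_h$, $3$
to $\fz_0$, $d+1-i$ to the $\C x_i$, $d+2-i$ to $\fz_i$ for $i\geq1$, and $j-i$ to
$E_{ij}$. The bracket of two homogeneous elements only has components of degree at
least the sum of their degrees. All degrees lie between $1$ and $d+1$, so $\fg$ is
nilpotent of step at most $d+1$. Equality holds because, in a block labelled
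$(d,\mathrm{Id})$,
\[
[E_{12},[E_{23},\dotsc,[E_{d-1,d},[x_d,v_1]]\dotsc]]
\]
is a nonzero multiple of $z_{1,1}$.

{\it Reduction of the equations}. The automorphisms (a), (b) and (c) in the proof
of Lemma \ref{lsym} commute with $\rho(\fn_d)$. So they can be applied to a single
copy of $\fk$ and extended by the identity to $\fg$. They have no common nonzero
fixed vector in $\fk$. Hence $\fn_d$ and the $m$ copies of $\fk$ are mutually
$\cR$-orthogonal. The automorphisms (d) also extend to $\fg$, acting on all the
copies at once and on $\fn_d$ by conjugation with diagonal sign matrices. Thus the
$f_{ij}$ are mutually $\cR$-orthogonal, and the conclusions of Lemma \ref{lsym}
hold for the restriction of $\cR$ to each copy. As the copies can be permuted,
$\cR$ is determined by one list of eigenvalues $\Psi^{(m)}(t,\mu,\theta)$, indexed
like $\Psi$, and by the numbers $\cR(f_{ij},f_{ij})$.

{\it Dependence on $m$}. Let $C_{ij}$ be the tensor \eqref{codazzi} of
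$\rho(E_{ij})$ on $\fk$. The operators $\rho(f_{ij})$ and the structure constants
of $\fn_d$ in the basis $\{f_{ij}\}$ are proportional to $\varepsilon$. By Lemma
\ref{lsemi}, the components of $R$ which can be nonzero are as follows, where
$\ast$ denotes smooth functions of $(t,\mu,\theta)$ independent of $m$.
\[
\begin{array}{l|l}
\text{arguments}&\text{component}\\ \hline
\text{four in one copy}&R^{\fk}+\varepsilon^2\ast\\
\text{two in one copy, two in another}&\varepsilon^2\ast\\
\text{three in one copy, and }f_{ij}&\pm\varepsilon\theta_{ij}C_{ij}\\
\text{two in one copy, two in }\fn_d&\varepsilon^2\ast\\
\text{four in }\fn_d&\varepsilon^2\ast
\end{array}
\]
When we sum the squares of the components with a given first argument, at most one
copy of $\fk$ remains to be chosen freely, and this gives a factor $m$ or $m-1$.
Since $\varepsilon^2=1/m$, we conclude that
\begin{equation}\label{expansion}
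\begin{aligned}
\Psi^{(m)}(t,\mu,\theta)&=\Psi(t,\mu)+m^{-1}\ast+\,m^{-2}\ast,\\
\cR(f_{ij},f_{ij})&=\theta_{ij}^2\|C_{ij}\|^2+m^{-1}\ast+\,m^{-2}\ast .
\end{aligned}
\end{equation}

{\it Solution of the equations}. We claim that $C_{ij}\neq0$. In a block labelled
$(d,\mathrm{Id})$ we have
\[
[x_i,v_1]=\lambda_iz_{i,1},\quad[x_j,v_1]=\lambda_jz_{j,1},\quad
\rho(E_{ij})x_j=\alpha x_i,\quad\rho(E_{ij})z_{j,1}=\beta z_{i,1},
\]
with positive coefficients satisfying $\alpha\lambda_i=\beta\lambda_j$. The
symmetric part $S$ of $\rho(E_{ij})$ satisfies $Sv_1=0$, $Sx_j=\frac\alpha2x_i$ and
$Sz_{j,1}=\frac\beta2z_{i,1}$. Moreover, for the connection $D$ of $\fk$,
$\la D_{v_1}x_i,z_{i,1}\ra=-\frac12\lambda_i$. Hence
\[
C_{ij}(x_j,v_1,z_{i,1})=\tfrac14\alpha\lambda_i-\tfrac12\beta\lambda_j
=-\tfrac14\beta\lambda_j\neq0 .
\]
Put $\theta^0_{ij}=\sqrt\Lambda/\|C_{ij}\|$, evaluated at $(t^0,\mu^0)$, and regard
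$1/m$ as a real parameter in \eqref{expansion}. When this parameter is zero, all
the right-hand sides equal $\Lambda$ at $(t^0,\mu^0,\theta^0)$. Their differential
with respect to $(t,\mu,\theta)$ at that point is block triangular, and it is
invertible by Proposition \ref{pregular} and the claim. By the implicit function
theorem, for every sufficiently large $m$ there exists $(t,\mu,\theta)$ such that
$\cR=\Lambda\la\cdot,\cdot\ra$ on $\fg$.
\end{proof}

\section{Steps and subgroups of weakly Einstein nilpotent Lie groups}
\label{final}

\begin{theorem}\label{tsteps}
There exists a nonabelian nilpotent Lie group of step $s$ with a weakly Einstein
left-invariant metric if and only if $s\geq3$.
\end{theorem}

\begin{proof}
By \cite[Theorem 1.2]{EKNP}, no nonabelian two-step nilpotent Lie group has such a
metric. For $s\geq3$, apply Theorem \ref{thigher} with $d=s-1$.
\end{proof}

Theorem \ref{thigher} does not let us prescribe the inner product induced on
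$\fn_d$. The next lemma shows that this is not needed.

\begin{lemma}\label{lembed}
Let $\fa$ be a nilpotent Lie algebra of dimension $n\geq1$. There exists $d\geq2$
such that, for any inner products on $\fa$ and on $\fn_d$, there is a homomorphism
from $\fa$ to the orthogonal direct sum of $n$ copies of $\fn_d$ which multiplies
all lengths by the same positive constant.
\end{lemma}

\begin{proof}
By Birkhoff's theorem \cite{Bir}, $\fa$ has a faithful representation by nilpotent
operators on a finite-dimensional space $U_0$. Let $\pi$ be the representation by
left multiplication on $U=\mathrm{End}(U_0)$, and let $\xi=\mathrm{Id}\in U$. The
map $x\mapsto\pi(x)\xi$ is injective. So there is a linear map
$\varphi\mapsto\psi_\varphi$ from $\fa^*$ to $U^*$ such that
$\psi_\varphi(\pi(x)\xi)=\varphi(x)$. By Engel's theorem, $U$ has a basis in which
all the $\pi(x)$ are strictly upper triangular. Put $d=\dim U+2$ and, for
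$\theta\in\R$,
\[
H_{\varphi,\theta}(x)=
\begin{pmatrix}
0&\theta\,\psi_\varphi\circ\pi(x)&\varphi(x)\\
0&\theta^2\pi(x)&\theta\,\pi(x)\xi\\
0&0&0
\end{pmatrix}\in\fn_d .
\]
For $\theta\neq0$ one has
\[
\theta^{-2}H_{\varphi,\theta}(x)=A\,\pi(x)\,B,\qquad
A=\begin{pmatrix}\theta^{-1}\psi_\varphi\\ \mathrm{Id}\\0\end{pmatrix},\quad
B=\begin{pmatrix}0&\mathrm{Id}&\theta^{-1}\xi\end{pmatrix}.
\]
As $BA=\mathrm{Id}$, the map $\theta^{-2}H_{\varphi,\theta}$ is a homomorphism.

Consider the polynomial map
\[
(\varphi_1,\dotsc,\varphi_n,\theta)\longmapsto
\sum_{j=1}^n\|H_{\varphi_j,\theta}(\cdot)\|^2,
\]
with values in the quadratic forms on $\fa$. For $\theta=0$ it reduces to
$\|E_{1d}\|^2\sum_j\varphi_j^2$. This is a submersion at every basis
$(\varphi_1,\dotsc,\varphi_n)$ of $\fa^*$, and for a suitable basis its value is
the squared norm of $\fa$. By the implicit function theorem, the same value is
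attained for some $\theta\neq0$ and some $\varphi_1,\dotsc,\varphi_n$. Then the
homomorphism $x\mapsto\bigl(\theta^{-2}H_{\varphi_j,\theta}(x)\bigr)_{j}$
multiplies all lengths by $\theta^{-2}$.
\end{proof}

\begin{theorem}\label{tembed}
Every simply-connected nilpotent Lie group with a left-invariant metric is
isometrically isomorphic to a closed subgroup, with the induced Riemannian metric,
of a simply-connected weakly Einstein nilpotent Lie group.
\end{theorem}

\begin{proof}
Let $\fa$ be its metric Lie algebra, of dimension $n\geq1$. Take $d$ as in Lemma
\ref{lembed} and $\fg\supset\fn_d$ as in Theorem \ref{thigher}. The orthogonal
direct sum of $n$ copies of $\fg$ is nilpotent and weakly Einstein. After
multiplying its inner product by a constant, Lemma \ref{lembed} gives an isometric
homomorphism of $\fa$ into it. The exponential map of a simply-connected nilpotent
Lie group is a diffeomorphism, so this homomorphism integrates to an isometric
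isomorphism onto a closed subgroup.
\end{proof}

\begin{remark}
By \cite[Theorem 1.3]{EKNP} and Theorem \ref{tthree}, the least dimension of a
nonabelian weakly Einstein nilpotent Lie group lies between $6$ and $95$. We have
not determined it. Note also that the structure constants in Theorem \ref{thigher}
come from the implicit function theorem, so our argument gives compact quotients
only in step three.
\end{remark}

\end{document}
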